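\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ReLU}{\operatorname{ReLU}}
\newcommand{\cD}{\mathcal{D}}

\title{The Complexity of Finding Short Explanations\\ of Network Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of features is $\delta$-relevant for a decision of a classifier if fixing these features and resampling the others reproduces the decision with probability at least $\delta$. In dimension $d$, the size $k$ of a smallest such set is NP-hard to approximate within $d^{1-\alpha}$, even if a loss $\gamma$ in probability is tolerated. We determine the complexity of the problem as a function of $k$.

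For every Boolean classifier and every input, we find a $(\delta-\gamma)$-relevant set of size at most $k$ in time $(2k/\gamma)^{O(k)}d\log^2 d$, using $2^{O(k)}\gamma^{-O(1)}\log^2 d$ black-box evaluations. For real-valued features that are independent, or Gaussian with bounded condition number, time $k^{O(k)}d^2$ suffices on most inputs for fixed $\gamma$.

The dependence on $k$ is optimal. Any black-box method needs $2^{\Omega(k)}$ evaluations. Under Gap-ETH, time $k^{\Omega(k)}$ is needed even for a $d^{1-\alpha}$-approximation, both for networks with one hidden layer and, for product distributions, on almost all inputs. Explanations can therefore be found in polynomial time up to length $O(\log d/\log\log d)$, and under Gap-ETH they cannot be approximated beyond this length.
\end{abstract}

\section{Introduction}

A person affected by an automated decision may ask which features of their data were responsible for it. W\"aldchen, Macdonald, Hauch and Kutyniok \cite{WMHK} made this question precise: find a small set of features that, when held fixed, preserves the decision with probability $\delta$ while all other features are resampled. They proved that the problem is $\mathrm{NP}^{\mathrm{PP}}$-complete. They also proved that it is NP-hard to approximate within $d^{1-\alpha}$ when the probability may drop to $\delta-\gamma$. Their analysis left two questions. Which restriction of the problem allows an algorithm with guarantees? And is the hardness confined to exceptional inputs?

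Restricting the model has helped little, since the problem is already hard for decision trees \cite{ABRS,Koz}. For general classifiers, the only method we know of that always matches the optimal size $k$ is to try all of the roughly $d^k$ subsets. This is prohibitive for images or text even when $k$ is as small as a human reader would like.

We show that the model need not be restricted at all. The complexity is governed by the length of the explanation.
\begin{itemize}
\item For every Boolean classifier and every input, a set of size at most $k$ can be found in time $k^{O(k)}d\log^2d$ for fixed $\gamma$. Only $2^{O(k)}\log^2d$ evaluations of the classifier are used (Theorem~\ref{thm:upper}).
\item For arbitrary feature spaces and weakly dependent data, time $k^{O(k)}d^2$ suffices on most inputs, with resampling from the true conditional distribution (Theorem~\ref{thm:real}).
\item Under the Gap Exponential Time Hypothesis (Gap-ETH), the factor $k^{O(k)}$ cannot be improved in either result, even if almost trivial explanations are accepted (Theorems~\ref{thm:lower} and~\ref{thm:typical}). The factor $2^{O(k)}$ in the number of evaluations is optimal unconditionally (Proposition~\ref{prop:queries}).
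\end{itemize}
Together these results give a threshold. Up to $k=O(\log d/\log\log d)$ the gapped problem is solvable in randomised polynomial time with no loss in size. For any asymptotically larger bound on $k$ it is inapproximable under Gap-ETH, and it remains so on almost all inputs.

Section~\ref{sec:problem} states the problem and reviews earlier work. Section~\ref{sec:analysis} settles the Boolean case. Section~\ref{sec:variations} treats other distributions and typical inputs.

\paragraph{Notation.}
We write $[d]=\{1,\dots,d\}$, and $x_S$ for the restriction of $x$ to $S\subseteq[d]$. An \emph{$\eta$-random} set contains each element independently with probability $\eta$. A ReLU network $N$ defines the classifier that outputs $1$ exactly when $N(y)\ge0$. In upper bounds, an arithmetic operation or an oracle call counts as one step, and $O(\cdot)$ in an exponent hides an absolute constant. The networks in lower bounds have description length $O(d^3)$. Relative entropy $\KL$ is measured in nats.

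\section{Problem Formulation}\label{sec:problem}

Let $\Phi\colon\{0,1\}^d\to\{0,1\}$ be a classifier and let $y$ be uniform on $\{0,1\}^d$.

\begin{definition}[\cite{WMHK}]
The \emph{relevance} of $S\subseteq[d]$ for an input $x$ is
\[
v_x(S)=P\bigl(\Phi(y)=\Phi(x)\bigm| y_S=x_S\bigr).
\]
The set is \emph{$\delta$-relevant} if $v_x(S)\ge\delta$. We write $k_\delta(x)$ for the smallest size of a $\delta$-relevant set.
\end{definition}

\begin{definition}
For $0<\gamma<\delta\le1$ the problem \textsc{Short-Relevant-Set} is the following.
\begin{description}
\item[\normalfont\textsc{Given:}] Oracle access to $\Phi$, an input $x$, and an integer $k\ge1$ with $k_\delta(x)\le k\le d$.
\item[\normalfont\textsc{Find:}] A $(\delta-\gamma)$-relevant set $S$ with $|S|\le k_\delta(x)$.
\end{description}
\end{definition}

This is the search version of the problem \textsc{Min-Gapped-Relevant-Input} of \cite{WMHK}, except that we allow the empty set. The gap $\gamma$ concerns only the probability. No loss in size is permitted.

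\subsection{Related Works}

Relevant sets are also called probabilistic sufficient reasons, and are closely related to anchors \cite{RSG}. Arenas et al.\ \cite{ABRS} proved that minimising them is NP-hard for decision trees, and Kozachinskiy \cite{Koz} proved inapproximability for trees with a gap. For $\delta=1$ and no gap, the problem is W[2]-hard in $k$ \cite{OPS}, and black-box algorithms need $d^{\Omega(k)}$ evaluations \cite{GM}. Our results show that these last two obstacles disappear for any fixed $\gamma>0$.

A recent account \cite{KB} lists two positive results. Subercaseaux, Arenas and Meel \cite{SAM} solve the gapped problem for linear models. Blanc, Lange and Tan \cite{BLT} treat arbitrary black boxes in polynomial time. Their guarantee holds for most inputs under the uniform distribution, and their sets have size polynomial in the \emph{average} of $k_1(x)$ over all inputs. It gives no bound in terms of $k_\delta(x)$, and Proposition~\ref{prop:queries} shows that no polynomial-time black-box method can give one.

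We use several known ideas. The first phase of our algorithm is a variant of the Goldreich--Levin and Kushilevitz--Mansour search for large Fourier coefficients \cite{GL,KM}. The second is related to the searches over influential variables used for learning juntas and decision trees \cite{GKK,BLQT}. Here single variables do not suffice, because all variables of a short explanation may have exponentially small influence. Sparse transforms have been used to compute attributions under sparsity assumptions on the model \cite{Kang}, and smoothing over random masks has been used to certify stability \cite{XAW}. Lemma~\ref{lem:stable} follows Marton's way of deriving concentration from an entropy inequality \cite{Mar}. The lower bounds start from the consistency graph of Feige et al.\ \cite{FGLSS}.

\section{Computational Complexity Analysis}\label{sec:analysis}

The first main theorem holds for every classifier and every input.

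\begin{theorem}\label{thm:upper}
A randomised algorithm solves \textsc{Short-Relevant-Set} with probability at least $1-\beta$, using
\[
2^{O(k)}\gamma^{-O(1)}\log^2(2d/\beta)\ \text{ evaluations of $\Phi$ and time }\ (2k/\gamma)^{O(k)}\,d\log^2(2d/\beta).
\]
\end{theorem}

The matching lower bound assumes Gap-ETH \cite{Din,MR}. We use its bounded-occurrence form, which follows from the usual one by the linear-size reduction of \cite{PY}.

\begin{quote}
\textbf{Gap-ETH.} There are constants $c,\zeta\in(0,1)$ and $B$ such that no bounded-error randomised algorithm solves the following problem in time $O(2^{cm})$. Given a 3-CNF formula with $m$ clauses in which each variable occurs at most $B$ times, decide whether it is satisfiable (\emph{Yes}) or every assignment violates at least $\zeta m$ clauses (\emph{No}).
\end{quote}

\begin{theorem}\label{thm:lower}
Assume Gap-ETH. There is $c_0>0$ such that for all $0<\gamma<\delta<1$ and all $C$ there is $C'$ for which no bounded-error randomised algorithm solves the following task in time $k^{c_0k}d^C$. Given a ReLU network with one hidden layer, an input $x$, and $k$ with
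\[
k_\delta(x)\le k\le C'\log d/\log\log d,
\]
find a $(\delta-\gamma)$-relevant set of size at most $d-\lceil\log_2(4/(\delta-\gamma))\rceil$.
\end{theorem}

The threshold stated in the introduction follows. For fixed $\gamma$ and $k=O(\log d/\log\log d)$, the time in Theorem~\ref{thm:upper} is polynomial in $d$. If $k$ may grow faster, no polynomial-time algorithm can guarantee to discard more than a constant number of features.

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\subsection{\textsc{Short-Relevant-Set} is fixed-parameter tractable}\label{sec:upper}

The algorithm uses one property of the problem: each resampled feature returns to its original value, independently, with a probability bounded away from zero. We isolate this property in an intermediate problem, which will also serve in Section~\ref{sec:variations}.

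Let $F\colon2^{[d]}\to[0,1]$ be any set function. An \emph{oracle} for $F$ takes a set $R$ and returns a fresh random number in $[0,1]$ with mean $F(R)$. For $0<\eta\le\frac12$ put
\[
V(S)=\E\,F(S\cup R),\qquad R\subseteq[d]\text{ an $\eta$-random set}.
\]

\begin{proposition}\label{prop:core}
Given an oracle for $F$ and parameters $\eta,k,\delta,\gamma,\beta$, an algorithm either returns a set or reports failure. With probability at least $1-\beta$ both of the following hold.
\begin{enumerate}
\item[(i)] A returned set $S$ satisfies $|S|\le k$ and $V(S)\ge\delta-\gamma$.
\item[(ii)] If $|S^*|\le k$ and $V(S^*)\ge\delta$, then a set with $|S|\le|S^*|$ is returned.
\end{enumerate}
The algorithm makes $\eta^{-O(k)}\gamma^{-O(1)}\log^2(2d/\beta)$ oracle calls and takes time $(k/(\eta\gamma))^{O(k)}d\log^2(2d/\beta)$.
\end{proposition}

Identify sets with vectors $r\in\{0,1\}^d$. Under the $\eta$-random measure the functions
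\[
\chi_T(r)=\prod_{i\in T}\frac{r_i-\eta}{\sqrt{\eta(1-\eta)}},\qquad T\subseteq[d],
\]
form an orthonormal basis. Write $F=\sum_T\hat F(T)\chi_T$ and $\omega=\sqrt{(1-\eta)/\eta}$, so that $1\le\omega\le\eta^{-1/2}$. Setting $r_i=1$ for $i\in S$ and averaging over the other coordinates gives
\begin{equation}\label{eq:moebius}
V(S)=\sum_{T\subseteq S}a_T,\qquad a_T=\omega^{|T|}\hat F(T).
\end{equation}
For disjoint sets $S$ and $T$ define $c_S(T)=\sum_{A\subseteq S}a_{A\cup T}$. Grouping the terms of \eqref{eq:moebius} shows that, for $S\subseteq S^*$,
\begin{equation}\label{eq:increment}
V(S^*)-V(S)=\sum_{\emptyset\ne T\subseteq S^*\setminus S}c_S(T).
\end{equation}
The next lemma says that few of these increments can be large, whichever set $S$ has been chosen so far.

\begin{lemma}\label{lem:parseval}
Every $S\subseteq[d]$ satisfies $\sum_{T\subseteq[d]\setminus S}\eta^{|T|}c_S(T)^2\le1$.
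\end{lemma}
\begin{proof}
Set $r_i=1$ for $i\in S$. In the resulting function of the other coordinates, the coefficient of $\chi_T$ is
\[
\sum_{A\subseteq S}\omega^{|A|}\hat F(A\cup T)=\omega^{-|T|}c_S(T).
\]
This function takes values in $[0,1]$, so the squares of its coefficients sum to at most $1$. Finally, $\omega^{-2}\ge\eta$.
\end{proof}

The first phase of the algorithm learns all coefficients of order at most $k$.

\begin{lemma}\label{lem:learn}
Let $0<\varepsilon\le\frac12$. One can compute a list of $\eta^{-O(k)}\varepsilon^{-2}$ numbers $\tilde a_T$ such that, with unlisted numbers set to zero and with probability at least $1-\beta$,
\[
|\tilde a_T-a_T|\le\varepsilon\qquad\text{for all }|T|\le k.
\]
This takes $\eta^{-O(k)}\varepsilon^{-O(1)}\log^2(2d/\beta)$ oracle calls and time at most $d$ times a bound of the same form.
\end{lemma}

The proof is in Appendix~\ref{app:learn}. From now on let $\varepsilon=\gamma4^{-k}/8$ and suppose that the conclusion of Lemma~\ref{lem:learn} holds. Define $\tilde V$ and $\tilde c_S$ like $V$ and $c_S$, with $\tilde a$ in place of $a$. They satisfy \eqref{eq:increment} as well. For disjoint $S,T$ with $|S\cup T|\le k$ we have
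\begin{equation}\label{eq:errors}
|\tilde V(S)-V(S)|\le\frac{\gamma}{16},\qquad|\tilde c_S(T)-c_S(T)|\le\frac{\gamma2^{-k}}{8}.
\end{equation}

The list involves exponentially many features, so trying all its $k$-subsets would cost $2^{\Theta(k^2)}$ or more. The second phase avoids this. It adds groups of features, and the number of groups it considers is exponential only in the size of the group.

\begin{lemma}\label{lem:search}
In time $(k/(\eta\gamma))^{O(k)}$ one can compute a family $\mathcal L$ of sets of size at most $k$ with the following property. Every $S^*$ with $|S^*|\le k$ has a subset $S\in\mathcal L$ with $|\tilde V(S)-\tilde V(S^*)|\le0.42\gamma$.
\end{lemma}
\begin{proof}
For $1\le t\le k$ let
\[
\tau_t=\frac\gamma4\max\bigl\{(2k)^{-t},\,2^{-k}\bigr\}.
\]
Call $S\cup T$ a \emph{child} of $S$ if $T$ is nonempty and disjoint from $S$, $|S\cup T|\le k$, and $|\tilde c_S(T)|\ge\tau_{|T|}$. Let $\mathcal L$ consist of $\emptyset$ and all its descendants.

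Given $S^*$, choose an inclusion-maximal $S\in\mathcal L$ with $S\subseteq S^*$. No child of $S$ lies in $S^*$. Hence \eqref{eq:increment} gives
\[
|\tilde V(S^*)-\tilde V(S)|\le\sum_{\emptyset\ne T\subseteq S^*\setminus S}\tau_{|T|}
\le\frac\gamma4\Bigl(\bigl(1+\tfrac1{2k}\bigr)^k-1+2^k2^{-k}\Bigr)\le\frac{\sqrt e}{4}\gamma<0.42\gamma .
\]

It remains to count. If $S\cup T$ is a child of $S$ and $|T|=t$, then \eqref{eq:errors} gives
\[
|c_S(T)|\ge\tau_t/2\ge\frac\gamma8(2k)^{-t}.
\]
By Lemma~\ref{lem:parseval}, $S$ has at most $64\gamma^{-2}(4k^2/\eta)^t\le\Gamma^t$ such children, where $\Gamma=256k^2/(\eta\gamma^2)$. A chain of children starting at $\emptyset$ has step sizes $t_1,t_2,\dots$ with sum at most $k$. There are $2^k$ such sequences, and each belongs to at most $\Gamma^k$ chains. Thus $|\mathcal L|\le(2\Gamma)^k$.

Finally, $\tilde c_S(T)\ne0$ forces $T=U\setminus S$ for some $U$ on the list of Lemma~\ref{lem:learn}. The children of $S$ can therefore be found in time polynomial in $k$ and the length of that list.
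\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Run the two phases, and abort if the second exceeds its time bound. Return a smallest $S\in\mathcal L$ with $\tilde V(S)\ge\delta-\gamma/2$, if there is one. Property (i) follows from \eqref{eq:errors}. For (ii), the subset $S$ of $S^*$ given by Lemma~\ref{lem:search} satisfies
\[
\tilde V(S)\ge\delta-\gamma/16-0.42\gamma\ge\delta-\gamma/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $y^R$ be the point that agrees with $x$ exactly on $R$. Put $F(R)=1$ if $\Phi(y^R)=\Phi(x)$, and $F(R)=0$ otherwise. If $R$ is $\frac12$-random, then $y^{S\cup R}$ is uniform among the points that agree with $x$ on $S$. So $V=v_x$ for $\eta=\frac12$, and Proposition~\ref{prop:core} applies.
\end{proof}

\begin{remark}
Three strengthenings are immediate.
\begin{enumerate}
\item[(a)] \emph{The size need not be known.} Try $k=1,2,\dots$ with failure probabilities $\beta/(2k^2)$, and stop when a set is returned. With probability $1-\beta$ the bounds hold with $k=\max\{1,k_\delta(x)\}$.
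\item[(b)] \emph{One set of evaluations serves all inputs.} For $T\ne\emptyset$ we have
\[
a_T=(2\Phi(x)-1)\,\chi_T(x)\,\E[\Phi\chi_T],
\]
and $a_\emptyset$ is $\E\Phi$ or $1-\E\Phi$. So the first phase needs to be run only once. In particular, a single set of $2^{O(k)}\gamma^{-2}$ features contains a solution for every $x$ with $k_\delta(x)\le k$.
\item[(c)] \emph{Exact minima for most thresholds.} Draw $\delta'$ uniformly from $[\delta-\gamma,\delta]$ and put $\gamma'=\beta\gamma/(k+1)$. Except with probability $\beta$, none of the numbers $\max_{|S|\le j}v_x(S)$, $0\le j\le k$, lies in $[\delta',\delta'+\gamma')$. Then $k_{\delta'+\gamma'}(x)=k_{\delta'}(x)$, and the algorithm with threshold $\delta'+\gamma'$ and gap $\gamma'$ finds a $\delta'$-relevant set of exactly minimum size. This is the kind of guarantee obtained for linear models in \cite{SAM}.
\end{enumerate}
\end{remark}

\subsection{The running time is optimal}\label{sec:lower}

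Fixing $k$ bits changes the distribution of $y$ by only $k$ bits of relative entropy. A network therefore cannot, in general, read a witness of $k\log k$ bits from the fixed features. We show that it can still verify one, by adding up many weak local checks.

Throughout, $m$ is large and asymptotic statements refer to $m\to\infty$. We write $\ind(G)$ for the size of a largest independent set of a graph $G$.

\begin{lemma}\label{lem:graph}
From a formula as in Gap-ETH one can compute in polynomial time an integer $k=\Theta(m/\log m)$ with $k\log_2k\le200m$, and a graph $G$ with $M\le m^{1.03}$ vertices and maximum degree $\Delta\le m^{0.04}$. In the \emph{Yes}-case $\ind(G)=k$. In the \emph{No}-case $\ind(G)\le(1-\zeta/2)k$.
\end{lemma}
\begin{proof}
Put $\ell=\lfloor(\log_2m)/100\rfloor$ and $k=\lfloor m/\ell\rfloor$. Form $k$ disjoint groups of $\ell$ clauses. A vertex is a group together with an assignment to its variables that satisfies all its clauses. Two vertices are adjacent if they give different values to some variable.

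Each group has at most $8^\ell\le m^{0.03}$ vertices and shares variables with at most $3\ell B$ other groups. This gives the bounds on $M$ and $\Delta$. An independent set has at most one vertex per group, and a satisfying assignment gives one vertex in every group. An independent set of size $j$ gives an assignment satisfying at least $j\ell$ clauses. In the \emph{No}-case this implies $j\le(1-\zeta)(k+1)\le(1-\zeta/2)k$.
\end{proof}

Let the vertex set be $[M]$ and the edge set be $E$. For nonnegative integers $s_1,\dots,s_M$ define
\[
q(s)=\sum_{v}(2s_v-s_v^2)-\sum_{uv\in E}s_us_v .
\]

\begin{lemma}\label{lem:quadratic}
\begin{enumerate}
\item[(i)] We have $q(s)\le\ind(G)$, with equality if $s$ is the indicator of a largest independent set.
\item[(ii)] Let $\xi_1,\dots,\xi_M$ be independent random variables. Let $Q$ be a sum with one term for each vertex $v$, depending on $\xi_v$, and one term for each edge $uv$, depending on $(\xi_u,\xi_v)$. If every term has second moment $O(m^{0.04})$, then $P(|Q-\E Q|\ge\zeta k/6)=o(1)$.
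\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A$ be the support of $s$ and let $e(A)$ be the number of edges inside $A$. Then $q(s)\le|A|-e(A)$. Deleting one endpoint of each such edge leaves an independent set of at least this size. The equality case is clear.

(ii) There are at most $M(1+\Delta)$ terms, and each shares a variable with at most $2(1+\Delta)$ terms. So $\operatorname{Var}Q=O(m^{1.15})=o(k^2)$, and Chebyshev's inequality applies.
\end{proof}

We may assume $C\ge4$, which covers the cost of building and evaluating the networks. Fix
\begin{equation}\label{eq:parameters}
c_0=\frac{c}{800},\qquad b=2^{\lfloor cm/(4C)\rfloor},\qquad d=(2M+1)b,\qquad h=\lceil(1-\zeta/4)k\rceil .
\end{equation}
Then $\log d=\Theta(m)$, so $k\le C'\log d/\log\log d$ for a suitable $C'$. Moreover,
\begin{equation}\label{eq:time}
k^{c_0k}d^C\le2^{cm/2}m^{O(1)}=O(2^{cm}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
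Associate the first $M$ features with the vertices. Put $\xi_v=2y_v-1$ and
\[
Q(y)=\sum_v\xi_v-\sum_{uv\in E}\xi_u\xi_v,\qquad
N(y)=Q(y)-h+(h+M+|E|)\ReLU\Bigl(\sum_{i=1}^dy_i-d+1\Bigr).
\]
On Boolean inputs, $y_v=\ReLU(y_v)$ and $y_uy_v=\ReLU(y_u+y_v-1)$. So $N$ is a network with one hidden layer. Let $x$ be the all-ones vector. The classifier outputs $1$ exactly when $Q(y)\ge h$ or $y=x$.

Conditioned on $y_S=x_S$, the variables $\xi_v$ are independent, with mean $1$ for $v\in S$ and mean $0$ otherwise. Hence the conditional mean of $Q$ is $q(s)$, where $s$ is the indicator of $S\cap[M]$.

\paragraph{Necessity:}
In the \emph{Yes}-case let $S$ be an independent set of size $k$. The conditional mean of $Q$ is $k$. By Lemma~\ref{lem:quadratic}(ii), $Q\ge h$ with probability $1-o(1)$. Thus $k_\delta(x)\le k$.

\paragraph{Sufficiency:}
In the \emph{No}-case the conditional mean is at most $(1-\zeta/2)k$ for every $S$. So $Q\ge h$ has probability $o(1)$, uniformly in $S$. If $S$ has the size required in the theorem, then $y=x$ has probability at most $(\delta-\gamma)/4$. Hence $v_x(S)\le(\delta-\gamma)/2$.

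\medskip
Suppose that the algorithm exists. Run it for the allotted time, check the size of its output, and estimate the relevance by sampling. A constant number of repetitions distinguishes the two cases. By \eqref{eq:time} this contradicts Gap-ETH.
\end{proof}

\section{Variations of the Problem Formulation}\label{sec:variations}

Real data are neither Boolean nor uniform. The rate-distortion formulation of the problem uses continuous features \cite{MWHK}, and in-distribution explanations resample from the conditional law of the data \cite{Heiss}. We first extend the algorithm in these directions. We then show that the lower bound persists on typical inputs.

\subsection{Arbitrary Baselines with Noise}

One common approach fills the unselected features with those of an independent data point. A small amount of noise makes this tractable, whatever the dependence between the features.

\begin{corollary}
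Let $w$ be drawn from any distribution on $\{0,1\}^d$ that can be sampled, after which each bit is independently replaced by a uniform bit with probability $2\eta$. Define the relevance of $S$ as $P(\Phi(x_S,w_{[d]\setminus S})=\Phi(x))$. Then \textsc{Short-Relevant-Set} can be solved for every $\Phi$ and $x$ within the bounds of Proposition~\ref{prop:core}.
\end{corollary}
\begin{proof}
The set of positions $i$ at which the noise writes $x_i$ is $\eta$-random. Let $F(R)$ be the probability that $\Phi(w)=\Phi(x)$ given that this set is $R$. It can be sampled, and $V(S)$ is the relevance of $S$.
\end{proof}

\subsection{Real-Valued and Dependent Features}

Let $\cD$ be a distribution on a product of $d$ standard Borel spaces, and let $\Phi$ be a measurable binary classifier. Define $v_x(S)$ and $k_\delta(x)$ as before, now with $y\sim\cD$ and fixed regular conditional distributions. We assume that we can sample from $\cD$ conditioned on $y_R=x_R$.

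A continuous feature never returns to its original value when it is resampled, so Proposition~\ref{prop:core} does not apply directly. We therefore reveal a random $\eta$-fraction of the features on purpose. We show that, for most inputs, this barely changes the relevance of \emph{any} short set. The following quantity measures how much such a random fraction can disclose.

\begin{definition}
The distribution $\cD$ has \emph{redundancy at most} $\kappa\ge1$ if the following holds for every $S$ and almost every $x_S$. Let $\mu$ be the conditional law of the remaining features. Then for all distributions $\nu$ and all $\eta\in(0,1)$,
\[
\E_R\,\KL(\nu_R\,\|\,\mu_R)\le\kappa\eta\,\KL(\nu\,\|\,\mu),
\]
where $R\subseteq[d]\setminus S$ is $\eta$-random and the subscript denotes the marginal on $R$.
\end{definition}

\begin{lemma}\label{lem:examples}
Product distributions have redundancy at most $1$. If the features split into independent blocks of size at most $n$, the redundancy is at most $n$. A Gaussian distribution with positive definite covariance $\Sigma$ has redundancy at most $\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)$.
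\end{lemma}

These facts follow from standard entropy inequalities; see Appendix~\ref{app:redundancy}.

\begin{theorem}\label{thm:real}
Let $\cD$ have redundancy at most $\kappa$, and fix $\Phi$, $k$, $\gamma$ and $\rho\in(0,1)$. There is a set of inputs of $\cD$-measure at least $1-\rho$ on which a randomised algorithm solves \textsc{Short-Relevant-Set}, for every $\delta$ with $k_\delta(x)\le k$, with probability at least $1-\beta$ and in time
\[
\Bigl(\frac{2\kappa k\log(2d/\rho)}{\gamma}\Bigr)^{O(k)}d\log^2(2d/\beta).
\]
\end{theorem}

Since $(\ln d)^j\le j^jd$, the time is $k^{O(k)}d^2$ for fixed $\kappa,\gamma,\rho,\beta$. For $k=O(\log d/\log\log d)$ it is polynomial even if $\kappa$, $1/\gamma$ and $\log(1/\rho)$ are polylogarithmic in $d$.

\begin{lemma}\label{lem:stable}
Let $V_x(S)=\E\,v_x(S\cup R)$ for an $\eta$-random set $R$. For every $S$ and $\varepsilon>0$,
\[
P_{x\sim\cD}\bigl(|V_x(S)-v_x(S)|>\varepsilon\bigr)\le2\exp\Bigl(-\frac{2\varepsilon^2}{\kappa\eta}\Bigr).
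\]
\end{lemma}
\begin{proof}
Condition on $x_S$, and let $\mu$ be the law of the other features. For $R\subseteq[d]\setminus S$ let $\phi_R(x_R)=\E_\mu[\Phi\mid y_R=x_R]$, which lies in $[0,1]$. Put
\[
Z(x)=\E_R\,\phi_R(x_R)-\E_\mu\Phi .
\]
Whichever label $x$ has, $|V_x(S)-v_x(S)|=|Z(x)|$ almost surely.

Suppose that $p=\mu(Z>\varepsilon)$ is positive, and let $\nu$ be $\mu$ conditioned on this event. Then $\KL(\nu\|\mu)=\ln(1/p)$. Pinsker's inequality, Jensen's inequality and the redundancy bound give
\[
\varepsilon\le\E_\nu Z=\E_R\bigl[\E_{\nu_R}\phi_R-\E_{\mu_R}\phi_R\bigr]
\le\E_R\sqrt{\tfrac12\KL(\nu_R\|\mu_R)}\le\sqrt{\tfrac12\kappa\eta\ln(1/p)} .
\]
Hence $p\le\exp(-2\varepsilon^2/(\kappa\eta))$. The same argument for $1-\Phi$ bounds $\mu(Z<-\varepsilon)$. Now average over $x_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Choose
\[
\eta=\frac{\gamma^2}{8\kappa\ln\bigl(2(d+1)^k/\rho\bigr)}\le\frac12 .
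\]
There are at most $(d+1)^k$ sets of size at most $k$. By Lemma~\ref{lem:stable} and a union bound, all inputs outside a set of measure $\rho$ satisfy $|V_x(S)-v_x(S)|\le\gamma/4$ for all these sets simultaneously.

Fix such an input. One conditional sample and one evaluation of $\Phi$ give an oracle for $F=v_x$. Apply Proposition~\ref{prop:core} with threshold $\delta-\gamma/4$ and gap $\gamma/2$. A smallest $\delta$-relevant set meets this threshold. So the algorithm returns $S$ with $|S|\le k_\delta(x)$ and $V_x(S)\ge\delta-3\gamma/4$. It follows that $v_x(S)\ge\delta-\gamma$.
\end{proof}

\begin{remark}
The exceptional inputs cannot be avoided. Let the features be uniform on $[0,1]$ and fix $x$. Let $\Phi(y)=1$ exactly when $\{i:y_i=x_i\}$ is a secret set of size $k$ or all of $[d]$. Finding the secret set takes $\Omega\bigl(\binom dk\bigr)$ evaluations.

Some restriction on $\cD$ is needed as well. Take $u_1,\dots,u_d\in\mathbb F_2^r$ and $t$ in their span. For uniform $z\in\mathbb F_2^r$ put $y_i=\langle u_i,z\rangle$ and $\Phi(y)=\langle t,z\rangle$. For every input in the support, $S$ has relevance $1$ if $t$ is spanned by $(u_i)_{i\in S}$, and relevance $\frac12$ otherwise. Deciding whether $k$ of the vectors span $t$ is W[1]-hard \cite{DFVW}.
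\end{remark}

\subsection{Typical Inputs (Approximability)}

The proof of Theorem~\ref{thm:lower} used a single special input. We now show that the same bound holds when almost every input has a short explanation and the algorithm needs to succeed only occasionally. We assume $\delta-\gamma>\frac12$, since the empty set is $\frac12$-relevant for every input of the majority class.

\begin{theorem}\label{thm:typical}
Assume Gap-ETH and let $c_0$ be as in Theorem~\ref{thm:lower}. For all $\frac12<\delta-\gamma<\delta<1$, $\alpha\in(0,1)$ and $C$ there is $C'$ for which no randomised algorithm solves the following task in time $k^{c_0k}d^C$.
\begin{description}
\item[\normalfont\textsc{Given:}] A ReLU network with two hidden layers, a product distribution $\cD$ on $\{0,1\}^d$, an integer $k\le C'\log d/\log\log d$, and a random input $x\sim\cD$. It is promised that $P(k_\delta(x)\le k)\ge1-1/\log d$.
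\item[\normalfont\textsc{Find:}] A $(\delta-\gamma)$-relevant set of size at most $d^{1-\alpha}$, with probability at least $1/100$ over $x$ and the random choices of the algorithm.
\end{description}
\end{theorem}

Thresholding each feature transfers the bound to classifiers on independent uniform or Gaussian features. So the dependence on $k$ in Theorem~\ref{thm:real} is optimal.

\begin{proof}
We use Lemma~\ref{lem:graph} and the parameters \eqref{eq:parameters}. Put $\lambda=\lceil m^{0.01}\rceil$, and let each feature be $1$ independently with probability $\pi=\lambda/b$. Split the features into $2M+1$ blocks of size $b$. There is one block for each pair $(a,v)\in\{0,1\}\times[M]$, and one spare block. Let $\xi^a_v$ be the number of ones in block $(a,v)$ minus $\lambda$, and put
\[
Q^a=\sum_v\bigl(2\xi^a_v-(\xi^a_v)^2+\lambda\bigr)-\sum_{uv\in E}\xi^a_u\xi^a_v .
\]
Let $A_a$ be the indicator of $Q^a\ge h$, and let $H$ be the parity of the spare block. The classifier outputs $1$ if $A_1=1$, outputs $0$ if $A_1=0$ and $A_0=1$, and outputs $H$ otherwise.

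This is a network with two hidden layers. A function of an integer linear form with range of length $O(b)$ is an affine combination of $O(b)$ ReLU units, and $2\xi\xi'=(\xi+\xi')^2-\xi^2-\xi'^2$. So one layer computes $Q^0$, $Q^1$ and $H$. A second layer passes on $H$ and computes $A_a=\ReLU(Q^a-h+1)-\ReLU(Q^a-h)$. The output is $2A_1-A_0+H-1$.

Call $x$ \emph{regular} if every block contains at least one and at most $2\lambda$ ones. By the Chernoff bound, irregular inputs have probability at most $2(2M+1)e^{-\lambda/3}\le1/\log d$.

Fix a regular $x$ and any $S$ with $|S|\le d^{1-\alpha}$, and condition on $y_S=x_S$. Suppose that $S$ contains $f$ features of block $(a,v)$, of which $s^a_v$ are ones. Then $0\le s^a_v\le2\lambda$ and $f/b\le(2M+1)d^{-\alpha}=2^{-\Omega(m)}$. The variables $\xi^a_v$ are independent, and
\[
\E\xi^a_v=s^a_v-\pi f=s^a_v+2^{-\Omega(m)},\qquad
\operatorname{Var}\xi^a_v=(b-f)\pi(1-\pi)=\lambda+2^{-\Omega(m)} .
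\]
Consequently $\E Q^a=q(s^a)+o(1)$. Also $\E(\xi^a_v)^4=O(\lambda^4)=O(m^{0.04})$, so Lemma~\ref{lem:quadratic}(ii) applies to $Q^a$. All these estimates are uniform in $x$ and $S$.

\paragraph{Necessity:}
In the \emph{Yes}-case let $a=\Phi(x)$ and take an independent set of size $k$. For each of its vertices $v$, put into $S$ one feature of block $(a,v)$ at which $x$ is $1$. Then $q(s^a)=k$ and $q(s^{1-a})=0$. With probability $1-o(1)$ we have $A_a=1$ and $A_{1-a}=0$. Hence $k_\delta(x)\le k$ for every regular $x$, and the promise holds.

\paragraph{Sufficiency:}
In the \emph{No}-case, Lemma~\ref{lem:quadratic} shows that $A_0=A_1=0$ with probability $1-o(1)$. At least $b/2$ features of the spare block are free, so $H$ has bias at most $(1-2\pi)^{b/2}\le e^{-\lambda}$. Thus $v_x(S)\le\frac12+o(1)$ for every regular $x$ and every $S$ of size at most $d^{1-\alpha}$.

\medskip
Suppose that the algorithm exists. Run it on a constant number of random inputs, discard irregular inputs and oversized outputs, and estimate the relevance of the remaining outputs. This distinguishes the two cases, which contradicts Gap-ETH by \eqref{eq:time}.
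\end{proof}

Finally, the number of evaluations in Theorem~\ref{thm:upper} is optimal in $k$ without any hypothesis, even on uniformly random inputs.

\begin{proposition}\label{prop:queries}
For $d>3k$ there is a family of classifiers on $\{0,1\}^d$ with the following properties.
\begin{enumerate}
\item[(i)] For each of them, all but a fraction $2e^{-k/6}$ of the inputs have a $(1-e^{-k/16})$-relevant set of size $k$.
\item[(ii)] Let $\sigma>0$. For any algorithm making $n$ evaluations there is a member of the family on which, for uniform $x$, it finds a $(\frac12+\sigma)$-relevant set of size less than $d-3k$ with probability at most $2(n+1/\sigma)e^{-k/24}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $z\in\{0,1\}^{3k}$ let $A(y)$ count the agreements of $z$ with the first $3k$ bits of $y$. Put $\Phi_z(y)=1$ if $A(y)\ge7k/4$ and $\Phi_z(y)=0$ if $A(y)\le5k/4$. In these two cases call $y$ \emph{extreme}. Otherwise let $\Phi_z(y)$ be the parity of the last $d-3k$ bits.

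(i) By Hoeffding's inequality, $k\le A(x)\le2k$ except with probability $2e^{-k/6}$. If $\Phi_z(x)=1$, fix $k$ agreeing bits. Otherwise fix $k$ disagreeing bits. The conditional mean of $A$ is $2k$ or $k$, respectively, and Hoeffding's inequality gives the stated relevance.

(ii) Let $z$ be uniform. Any fixed $y$ is extreme with probability at most $2e^{-k/24}$. Run the algorithm with the parity as its oracle. Its queries and its output $S$ are then independent of $z$. This run coincides with the run on $\Phi_z$ except with probability $2ne^{-k/24}$.

If $|S|<d-3k$, one of the parity bits is free, so
\[
v_x(S)\le\tfrac12+P(y\text{ is extreme}\mid y_S=x_S).
\]
The last term has mean at most $2e^{-k/24}$ over $z$. Apply Markov's inequality and average over $x$ and the algorithm's random choices. Some $z$ then satisfies the bound.
\end{proof}

\section{Conclusion}

With a fixed probability gap, the cost of explaining a decision by $k$ features is $k^{\Theta(k)}$ up to polynomial factors in the dimension. The upper bound needs no assumption on the classifier. The lower bound holds for shallow networks, for very weak approximations, and for almost all inputs under suitable product distributions. This answers both questions from the introduction: short explanations are tractable, and the hardness of longer ones is not confined to exceptional inputs.

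The lower bounds on time are conditional on Gap-ETH. We have not optimised the constants in the exponents, and we do not claim that the algorithm is practical as stated. For typical inputs under the \emph{uniform} distribution on $\{0,1\}^d$, our bounds leave a gap between $2^{\Omega(k)}$ and $k^{O(k)}$.

We also leave one natural question unresolved. Our hard instances have short relevant sets only for $\delta<1$. We do not know whether, for most uniform inputs $x$, a $(1-\gamma)$-relevant set of size polynomial in $k_1(x)$ and $\log d$ can be found in polynomial time.

\appendix

\section{Learning the Coefficients}\label{app:learn}

We prove Lemma~\ref{lem:learn}. Halve $[d]$ recursively. This gives a binary tree of intervals with $O(\log2d)$ levels, and the intervals on each level are disjoint. For a set $T$ with $|T|<k$ and an interval $I$ define
\[
W(T,I)=\sum_{\substack{U\supseteq T\\ (U\setminus T)\cap I\ne\emptyset}}2^{-|U\setminus T|}\,\hat F(U)^2,
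\qquad\text{and put}\qquad\theta=\varepsilon^2(\eta/2)^k .
\]

\paragraph{Estimating $W$.}
Let $p\in[0,1]^d$. Draw an $\eta$-random vector $r$. Obtain $r'$ by keeping $r_i$ with probability $p_i$ and redrawing it otherwise, independently for each $i$. Then
\[
J(p):=\E\bigl[F(r)F(r')\bigr]=\sum_U\hat F(U)^2\prod_{i\in U}p_i .
\]
The product of two oracle answers is an unbiased estimate of $J(p)$ with values in $[0,1]$.

For $A\subseteq T$ let $p^A$ be $1$ on $A$, $0$ on $T\setminus A$, and $\frac12$ elsewhere. Let $p^{A,I}$ be the same vector with its entries on $I\setminus T$ set to $0$. Inclusion--exclusion gives
\[
W(T,I)=\sum_{A\subseteq T}(-1)^{|T\setminus A|}\bigl(J(p^A)-J(p^{A,I})\bigr).
\]
By Hoeffding's inequality, $O(8^k\theta^{-2}\log(2^{k+1}/\beta'))$ oracle calls determine $W(T,I)$ within $\theta/4$, except with probability $\beta'$. We say that the pair $(T,I)$ \emph{passes} if the estimate is at least $3\theta/4$. Every test uses fresh samples.

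\paragraph{The search.}
Start with $\mathcal T_0=\{\emptyset\}$. For $t=0,\dots,k-1$ and each $T\in\mathcal T_t$, test $(T,[d])$. Whenever $(T,I)$ passes and $|I|>1$, test both halves of $I$. Whenever $(T,\{i\})$ passes and $i\notin T$, add $T\cup\{i\}$ to $\mathcal T_{t+1}$.

Suppose that all estimates are accurate. Fix $t$ and a level of the tree. Writing $u=|U|$, and summing over the intervals $I$ of that level, we obtain
\[
\sum_{|T|=t}\sum_IW(T,I)\le\sum_{U:\,u>t}\hat F(U)^2\binom ut(u-t)2^{t-u}\le(t+1)2^t\le4^k .
\]
Here we used $\binom ut(u-t)=(t+1)\binom u{t+1}\le(t+1)2^u$ and Parseval's identity.

A passing pair has $W\ge\theta/2$. So at most $2\cdot4^k/\theta$ pairs pass for each $t$ and each level. A passing singleton $\{i\}$ contributes one set, and the singletons are themselves disjoint intervals, so the same count gives $|\mathcal T_{t+1}|\le2\cdot4^k/\theta$. In total there are $O(k4^k\theta^{-1}\log2d)$ tests. We abort if these bounds are exceeded, and we choose $\beta'$ so that all tests are accurate except with probability $\beta/2$.

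\paragraph{No large coefficient is missed.}
Let $U=\{i_1,\dots,i_u\}$ with $1\le u\le k$ and $|a_U|>\varepsilon$. Then $\hat F(U)^2>\varepsilon^2\eta^k$. For $t<u$, the set $T=\{i_1,\dots,i_t\}$ and every interval $I$ containing $i_{t+1}$ satisfy
\[
W(T,I)\ge2^{-k}\hat F(U)^2\ge\theta .
\]
All these pairs pass, and induction on $t$ gives $U\in\mathcal T_u$.

\paragraph{Estimating the coefficients.}
Inverting \eqref{eq:moebius} gives $a_T=\sum_{A\subseteq T}(-1)^{|T\setminus A|}V(A)$. For every $T\in\bigcup_t\mathcal T_t$, estimate each $V(A)$ within $\varepsilon2^{-k}$ by sampling, with total failure probability $\beta/2$. This determines $a_T$ within $\varepsilon$. All other coefficients of order at most $k$ have absolute value at most $\varepsilon$.

Since $\eta\le\frac12$, the list has length $\eta^{-O(k)}\varepsilon^{-2}$, and the number of oracle calls is $\eta^{-O(k)}\varepsilon^{-O(1)}\log^2(2d/\beta)$. Preparing one call takes time $O(d)$. \qed

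\section{Bounding the Redundancy}\label{app:redundancy}

We prove Lemma~\ref{lem:examples}.

\paragraph{Independent blocks.}
Conditioning on $x_S$ keeps the blocks independent, so $\mu=\bigotimes_j\mu_j$. We may assume that $\KL(\nu\|\mu)$ is finite. By the chain rule it equals $\sum_je_j$, where $e_j$ is the expected relative entropy, with respect to $\mu_j$, of block $j$ under $\nu$ given all earlier blocks.

By convexity, conditioning on fewer blocks can only decrease this quantity. Together with the data processing inequality, this gives
\[
\KL(\nu_R\|\mu_R)\le\sum_{j:\ R\text{ meets block }j}e_j .
\]
An $\eta$-random set meets a block of size at most $n$ with probability at most $n\eta$. Taking expectations proves the claim. Product distributions are the case $n=1$.

\paragraph{Gaussian distributions.}
We use the entropy form of the geometric Brascamp--Lieb inequality \cite{CC,Leh}. Let $g$ be the standard Gaussian measure on $\mathbb R^r$, let $P_j$ be orthogonal projections, and let $w_j\ge0$ satisfy $\sum_jw_jP_j=\mathrm{Id}$. Then every distribution $\nu$ satisfies
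\[
\sum_jw_j\KL(P_j\nu\,\|\,P_jg)\le\KL(\nu\,\|\,g),
\]
where $P_j\nu$ denotes the image measure. The same holds if $\sum_jw_jP_j\preceq\mathrm{Id}$, because the difference is a nonnegative combination of rank-one projections.

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $\Sigma$, and let $\kappa$ be their ratio $\lambda_{\max}/\lambda_{\min}$. The conditional law $\mu$ is Gaussian, and the inverse of its covariance $K$ is a principal submatrix of $\Sigma^{-1}$. So the eigenvalues of $K$ lie in $[\lambda_{\min},\lambda_{\max}]$.

After centring, write $y=K^{1/2}z$ with $z\sim g$. Let $E_R$ have the unit vectors $e_i$, $i\in R$, as its columns. Then $y_R$ determines, and is determined by, $P_Rz$ for the orthogonal projection
\[
P_R=K^{1/2}E_R\,(E_R^{\top}KE_R)^{-1}E_R^{\top}K^{1/2}\preceq\lambda_{\min}^{-1}K^{1/2}E_RE_R^{\top}K^{1/2}.
\]
Averaging over $R$ gives $\E P_R\preceq\eta K/\lambda_{\min}\preceq\kappa\eta\,\mathrm{Id}$. Apply the inequality above, giving each set $R$ its probability divided by $\kappa\eta$ as weight. \qed

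\end{document}
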